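\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{Local curves at roots of unity\\ and spin Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local Donaldson-Thomas series of curves have poles at roots of unity.
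We prove that a canonical summand of the theory is finite at each pole, in
every degree, genus, and level. At $q=1$, the summand is governed by the
quantum KdV Hamiltonian. For the torus weights $(2,-1)$, it is the spin
Hurwitz theory which arises in the Gromov-Witten theory of surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $C$ be a nonsingular projective curve of genus $g$, and let
$$L_1\oplus L_2\rightarrow C$$
be a sum of line bundles of degrees $k_1,k_2$. Okounkov and Pandharipande
\cite{op} computed the equivariant Donaldson-Thomas theory of the total
space relative to fibers. The partition functions are rational in the box
counting variable $q$ and the torus weights $t_1,t_2$. Their calculation is
the base case of Pardon's proof of the GW/DT correspondence for 3-folds with
nef anticanonical bundle \cite{par}.

Two points of the $q$-line have a known enumerative meaning. The expansion
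at $q=0$ counts ideal sheaves, or rational curves in the Hilbert scheme of
points of the plane \cite{op2}. The expansion at $q=-1$ is the local
Gromov-Witten theory of \cite{bp}. The remaining special points are the
poles, where $-q$ is a root of unity.

We attach a finite TQFT to every pole. The theory at $q=1$ turns out to
contain a count from another part of Gromov-Witten theory: the count of
covers of a curve signed by the parity of a theta characteristic.

\subsection{Definitions}\label{defs}
\subsubsection{Fock space}
Throughout the paper,
$$x=-q,\qquad \hbar=t_1+t_2,\qquad \kappa=-t_1t_2 .$$
Let $\cF=\C[p_1,p_2,\dots]$ be graded by $\deg p_k=k$. For $k>0$, let
$$\alpha_{-k}=p_k,\qquad \alpha_k=k\,\partial/\partial p_k,$$
and let $\sN=\sum_{k>0}\alpha_{-k}\alpha_k$ be the degree operator.
For a partition $\mu$ of $d$, let
$$|\mu\rangle=\frac{p_\mu}{\zz(\mu)},\qquad
\zz(\mu)=|\mathrm{Aut}(\mu)|\prod_i\mu_i,\qquad
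\langle\mu|\nu\rangle=
\frac{(-1)^d\,\delta_{\mu,\nu}}{\kappa^{\ell(\mu)}\,\zz(\mu)}.$$
We will use the coherent states
$$\sv(\xi)=\exp\Big(\sum_{k>0}\frac{\xi_kp_k}{k}\Big)
=\sum_\mu \xi_\mu|\mu\rangle .$$

\subsubsection{The local theory}
Let $\DT(g|k_1,k_2)_{\mu^1,\dots,\mu^n}$ be the reduced, $q$-shifted
partition function of \cite{op}, extended multilinearly in the relative
conditions. Define a product on $\cF_d$ by
$$\langle\lambda\star\mu|\nu\rangle=\DT(0|0,0)_{\lambda,\mu,\nu}.$$
We require three results of \cite{op}.
\begin{enumerate}
\item[(i)] The product makes $\cF_d$ a commutative Frobenius algebra over
$\C(t_1,t_2,q)$ with unit $|1^d\rangle$. If $\mathsf{H}$ is the handle
element, then
\begin{equation}\label{tqft}
\DT(g|k_1,k_2)_{\mu^1,\dots,\mu^n}=
\big\langle \mathsf{H}^{g}\star\sC_1^{-k_1}\star\sC_2^{-k_2}\star
\mu^1\star\dots\star\mu^n\,\big|\,1^d\big\rangle .
\end{equation}
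The cap $\sC_i$ is $(-1)^d$ times the degree $d$ part of $\sv(\xi)$ at
$\xi_k=-t_i/(1-x^k)$.

\item[(ii)] Multiplication by $|2,1^{d-2}\rangle$ is the operator
\begin{equation}\label{L}
\sL=\sA+\hbar\sum_{k>0}\varphi_k\,\alpha_{-k}\alpha_k,\qquad
\varphi_k=\frac k2\,\frac{1+x^k}{1-x^k}-\frac12\,\frac{1+x}{1-x},
\end{equation}
where
$$\sA=\frac12\sum_{k,l>0}\big(\alpha_{-k-l}\alpha_k\alpha_l+
\kappa\,\alpha_{-k}\alpha_{-l}\alpha_{k+l}\big).$$

\item[(iii)] For $x=e^{iu}$, the series $\DT(0|0,0)_{\lambda,\mu,\nu}$ is
the disconnected local Gromov-Witten series of \cite{bp} multiplied by
$(-1)^d(-iu)^{\ell(\lambda)+\ell(\mu)+\ell(\nu)-d}$.
\end{enumerate}

\subsection{Poles}
The level $(0,0)$ series lie in $\C(q)[\hbar,\kappa^{\pm1}]$. At $\hbar=0$
they are independent of $q$, by \cite{op}. Our first result extends this
vanishing to all orders in $\hbar$.

\begin{Theorem}\label{poles}
The coefficient of $\hbar^j$ in $\DT(g|0,0)_{\mu^1,\dots,\mu^n}$ has poles
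of order at most $j$ in $q$.
\end{Theorem}

\subsection{The theory at a root of unity}
Let $\zeta$ be a primitive $r$-th root of unity, $r\geq2$. Call a partition
\emph{regular} if no part is divisible by $r$. The regular partitions span
a subspace $\cF^{\reg}\subset\cF$.

As $x\to\zeta$ with $\hbar\neq0$, some eigenvalues of $\sL$ stay bounded and
the rest tend to infinity. Let $e$ be the idempotent of $(\cF_d,\star)$
which projects to the bounded ones. Individual structure constants can have
poles of high order, so the finiteness of the summand cut out by $e$ is not
formal.

\begin{Theorem}\label{main}
For all $d,g,k_1,k_2$ and all relative conditions, the series
$\DT(g|k_1,k_2)_{e,\mu^1,\dots,\mu^n}$ has no pole at $x=\zeta$. The values
$$\DT^\zeta(g|k_1,k_2)_{\mu^1,\dots,\mu^n}\in\C(t_1,t_2)$$
vanish unless every $\mu^i$ is regular. They are the partition functions, in
the sense of \eqref{tqft}, of a semisimple Frobenius algebra on
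$\cF^{\reg}_d$. The algebra has the original unit and pairing, and its
structure constants are polynomials in $t_1,t_2$.
\end{Theorem}

In particular, $\DT^\zeta$ satisfies the degeneration formulas with all sums
restricted to regular partitions.

\subsection{Spin curves}
Let $\vartheta$ be a theta characteristic on $C$. If all ramification
indices of a cover $f:C'\to C$ are odd, then
$$\vartheta'=f^*\vartheta\otimes\mathcal{O}(\tfrac12\mathrm{Ram}_f)$$
is a theta characteristic on $C'$. For partitions $\mu^i$ of $d$ into odd
parts, the spin Hurwitz number \cite{eop,gun} is
$$H^{\pm}(g)_{\mu^1,\dots,\mu^n}=
\sum_f\frac{(-1)^{h^0(C',\vartheta')}}{|\mathrm{Aut}(f)|}.$$
The sum is over possibly disconnected covers with profiles $\mu^i$ over $n$
fixed points and no other branching. The superscript is
$(-1)^{h^0(C,\vartheta)}$. The genus $h$ of $C'$ is given by
$$2h-2=d(2g-2)+\sum_i\big(d-\ell(\mu^i)\big).$$
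By Lee and Parker \cite{lp}, these numbers are the dimension 0 local
Gromov-Witten invariants of a surface along a nonsingular canonical curve.

Let $Q_\lambda$ be the Schur $Q$-function of a strict partition $\lambda$,
with $Q_{(0)}=1$, and let
$$\mathsf{o}=\sum_{m=0}^d\frac{(-1)^m}{m!\,(d-m)!}\,Q_{(m)}\,p_1^{d-m}.$$

\begin{Theorem}\label{spin}
Let $\zeta=-1$, so that $q=1$. At $(t_1,t_2)=(2,-1)$,
\begin{align*}
\DT^\zeta(g|0,0)_{\mu^1,\dots,\mu^n}
&=(-1)^{d(g-1)}\,2^{h-1}\,H^+(g)_{\mu^1,\dots,\mu^n},\\
\DT^\zeta(g|0,0)_{\mathsf{o},\mu^1,\dots,\mu^n}
&=(-1)^{d(g-1)}\,2^{h-1}\,H^-(g)_{\mu^1,\dots,\mu^n}.
\end{align*}
\end{Theorem}

For general weights, the theory at $q=1$ is therefore a deformation of spin
Hurwitz theory. In degree 3, Proposition \ref{kdv} below yields
$$|3\rangle\star|3\rangle=2\kappa^2\,|1^3\rangle+
(\kappa-4\hbar^2)\,|3\rangle ,\qquad
-\DT^\zeta(0|0,0)_{(3),(3),(3)}=\frac13-\frac{4\hbar^2}{3\kappa}.$$
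At $\hbar=0$, the value $\frac13$ counts the cyclic triple cover of
$\mathbf{P}^1$ by an elliptic curve. At $(2,-1)$, the value $-\frac13$
records that the theta characteristic of the cover is odd.

\subsection{Method}
Multiplication operators are polynomials of bounded length in the
$\alpha_k$. In Section \ref{fin}, we prove a uniqueness property for such
operators and deduce Theorem \ref{poles}.

For Theorem \ref{main}, we construct integral operators which commute with
$\sL$ and have limits at $x=\zeta$. An expansion near $t_2=0$ shows that the
unit is a cyclic vector of $\cF^{\reg}_d$ for the limits. A pole would
produce an operator which commutes with them and kills the unit.

Theorem \ref{spin} follows from second order perturbation theory at $q=1$
and the uniqueness property.

\subsection{Earlier work and scope}
Pandharipande and Pixton \cite{pp} proved that the quantum product has poles
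only at roots of unity. The monodromy of the quantum differential equation
around these points, and the related wall-crossing of stable bases, are
studied in \cite{dgs,gn,ks,sm}. Kamnitzer and Rybnikov \cite{kr} state
conjectures on the eigenlines of quantum multiplication at such walls. Our
subject is the limit of the algebra and of its partition functions.

The closest known phenomenon occurs for moduli of framed sheaves of higher
rank. There, quantum multiplication degenerates at one value of the
K\"ahler parameter to the integrals of motion of a $W$-algebra
\cite{lit,mo}. Here the rank is 1, and the order $r$ of $\zeta$ plays the
role of the rank. The operators of Section \ref{toda} are modelled on the
nonlocal integrals of motion of \cite{blz,fksw,lit}. Section \ref{lax} uses
the Lax pair of the intermediate long wave equation \cite{kas}. The operator
$\sP_3$ of Section \ref{sf} is the spin cut-and-join operator of
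\cite{gkl,mmn}.

The results concern local curves only and are narrower in reach than the
correspondence on which they build. We do not address the GW/DT
correspondence for arbitrary 3-folds. The proof of Theorem \ref{spin} is
algebraic, and we know no geometric reason for the weights $(2,-1)$.

\section{Finite order}\label{fin}

\subsection{Multiplication operators}
A degree preserving operator on $\cF$ has a unique normally ordered
expansion
$$\sJ=\sum_{|\mu|=|\nu|}c_{\mu\nu}\,\alpha_{-\mu}\,\alpha_\nu .$$
Its \emph{symbol} is $\sum c_{\mu\nu}\,p_\mu\xi_\nu$. The operator $\sJ$
multiplies $\sv(\xi)$ by the symbol. We say $\sJ$ has \emph{finite order} if
$\ell(\mu)+\ell(\nu)$ is bounded over the nonzero terms. Operators of finite
order form an algebra. For each of them, $\sJ e^{p_1}=fe^{p_1}$ with $f$ a
polynomial.

For $f\in\cF$, let $\sI_f$ act on $\cF_d$ as $\star$-multiplication by the
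degree $d$ part of $fe^{p_1}$. Since $e^{p_1}$ is the sum of the units,
\begin{equation}\label{If}
[\sL,\sI_f]=0,\qquad \sI_f\,e^{p_1}=f\,e^{p_1}.
\end{equation}

\begin{Lemma}\label{order}
The operator $\sI_f$ has finite order. Its coefficients lie in
$\C(x)[\hbar,\kappa]$ and have bounded degree in $\hbar,\kappa$.
\end{Lemma}

\begin{proof}
The prefactor in Section \ref{defs}(iii) is multiplicative under disjoint
union. Hence
$$\langle\sv(a)\star\sv(b)\,|\,\sv(c)\rangle=\exp G,\qquad
G=\sum G_{\lambda\mu\nu}\,a_\lambda b_\mu c_\nu,$$
where $G_{\lambda\mu\nu}$ is the normalized connected Gromov-Witten series.
The connected integrand is $(t_1t_2)^{-1}$ times the equivariant Euler class
of two copies of the dual Hodge bundle. By the dimension formula,
$\kappa\,G_{\lambda\mu\nu}$ is a symmetric polynomial in $t_1,t_2$ of degree
$$2+d-\ell(\lambda)-\ell(\mu)-\ell(\nu),$$
and it vanishes if the degree is negative.

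Take $f=p_\lambda$. We obtain $fe^{p_1}$ by applying
$\prod\lambda_i\,\partial/\partial a_{\lambda_i}$ to $\sv(a)$ at
$a=(1,0,0,\dots)$. At this point, $\exp G=\langle\sv(b)|\sv(c)\rangle$. The
derivative of $G$ indexed by a nonempty subset $\rho$ of the parts of
$\lambda$ has at most
$$2+|\rho|-\ell(\rho)\leq2|\rho|$$
factors $b_k,c_k$ in each monomial. So the monomials of
$$\langle \sI_f\sv(b)|\sv(c)\rangle\,/\,\langle\sv(b)|\sv(c)\rangle$$
have at most $2|\lambda|$ factors. The same ratio for
$\alpha_{-\mu}\alpha_\nu$ is $\pm\kappa^{-\ell(\mu)}b_\nu c_\mu$. Therefore
$\sI_f$ has finite order.

Every monomial of $G$ contains some $c_k$, so the denominators $\kappa$
cancel in $c_{\mu\nu}$. Thus $c_{\mu\nu}$ is a homogeneous symmetric
polynomial in $t_1,t_2$ of degree
$$|\lambda|-\ell(\lambda)+\ell(\mu)-\ell(\nu)\leq3|\lambda|.$$
Its coefficients are rational in $x$ by Section \ref{defs}(i).
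\end{proof}

\subsection{Symmetric functions}\label{sf}
We treat two cases in parallel; see \cite{jing,mac}. In each, a vertex
operator $\Phi(w)=\sum\Phi_nw^n$ produces a basis
$$b_\lambda=\Phi_{\lambda_1}\cdots\Phi_{\lambda_\ell}\cdot1 ,$$
and every $b_\lambda$ of degree $d$ occurs in $p_1^d$ with nonzero
coefficient.

\subsubsection{The ordinary case}
The space is $\cF$, and
$$\Phi(w)=\exp\Big(\sum_{k>0}\frac{p_kw^k}{k}\Big)
\exp\Big(-\sum_{k>0}\frac{\alpha_kw^{-k}}{k}\Big),\qquad
\Phi_n\Phi_m=-\Phi_{m-1}\Phi_{n+1}.$$
The $b_\lambda$ are the Schur functions. We call $\sA|_{\kappa=1}$ the
\emph{Hamiltonian}. Its eigenvalue on $b_\lambda$ is
$\frac12\sum\lambda_i(\lambda_i-2i+1)$.

\subsubsection{The spin case}
The space is $\C[p_1,p_3,\dots]$, all sums over $k$ are over odd $k>0$, and
$$\Phi(w)=\exp\Big(2\sum_k\frac{p_kw^k}{k}\Big)
\exp\Big(-\sum_k\frac{\alpha_kw^{-k}}{k}\Big).$$
The relations are $\Phi_m\Phi_n+\Phi_n\Phi_m=2(-1)^m\delta_{m+n,0}$. Here
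$\lambda$ is strict and $b_\lambda=Q_\lambda$. For odd $j>0$, define
$$\sP_j\,Q_\lambda=\Big(\sum_i\lambda_i^j\Big)Q_\lambda .$$
The Hamiltonian is $\sP_3$.

For $m>0$, the operator $(-1)^m\Phi_m\Phi_{-m}$ acts on $Q_\lambda$ by 2 if
$m$ is a part of $\lambda$ and by 0 otherwise. For $\mathrm{Re}\,z>0$, the
constant term in $w$ of $\Phi(e^{z/2}w)\Phi(-e^{-z/2}w)$ therefore has
eigenvalue
$$\coth(z/2)+4\sum_i\sinh(\lambda_iz).$$
Normal ordering of the product extracts the factor $\coth(z/2)$. Write
$[\,\cdot\,]_n$ for the coefficient of $w^n$. We conclude that the operator
with symbol
$$\Big[\exp\sum_k\frac{2\sinh(kz/2)}{k}\big(2p_kw^k+\xi_kw^{-k}\big)\Big]_0$$
has eigenvalue $1+4\tanh(z/2)\sum_i\sinh(\lambda_iz)$. Expansion in $z$
shows that every $\sP_j$ has finite order. The coefficient of $z^4$ gives
\begin{equation}\label{P3}
\sP_3=\frac18:\![u^4]_0\!:+\frac12\sum_kk^2\alpha_{-k}\alpha_k+\frac12\sN,
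\qquad u=\sum_k\big(2p_kw^k+\xi_kw^{-k}\big).
\end{equation}
Colons denote the operator with the given symbol.

\subsection{Uniqueness}
The Hamiltonians have repeated eigenvalues. Nevertheless, the following
result holds.

\begin{Lemma}\label{uniq}
In either case, let $\sJ$ be an operator of finite order which commutes with
the Hamiltonian. If $\sJ e^{p_1}=0$, then $\sJ=0$.
\end{Lemma}

\begin{proof}
Call $\rho$ \emph{isolated} if no other basis vector of the same degree
shares the eigenvalue of $b_\rho$. Then $b_\rho$ is proportional to a
spectral projection of $p_1^{|\rho|}$, so $\sJ b_\rho=0$.

If $\rho$ is isolated, so is $(n,\rho)$ for large $n$. Indeed, suppose
$\lambda$ has the size and the eigenvalue of $(n,\rho)$. The eigenvalue of
$b_\lambda$ is at most $\frac12\lambda_1|\lambda|$ in the ordinary case and
$\lambda_1^2|\lambda|$ in the spin case. Hence $\lambda_1\geq n-O(1)$, and
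$\lambda=(n+j,\rho')$ with $(j,\rho')$ in a finite set independent of $n$.
The difference of the two eigenvalues is a nonconstant polynomial in $n$
unless $j=0$. If $j=0$, then $\rho'$ has the size and the eigenvalue of
$\rho$, so $\rho'=\rho$.

Next, for any vector $v$,
\begin{equation}\label{alln}
\sJ\Phi_nv=0\ \text{ for }n\gg0\quad\Longrightarrow\quad
\sJ\Phi_nv=0\ \text{ for all }n .
\end{equation}
To prove \eqref{alln}, let $e^{a(w)}$ be the first exponential in
$\Phi(w)$. Then $\Phi(w)v=f\,e^{a(w)}$ with $f\in\cF[w^{\pm1}]$. Since $\sJ$
has finite order,
$$\sJ\Phi(w)v=\tilde f\,e^{a(w)},$$
where the monomials of $\tilde f\in\cF((w))$ contain a bounded number of
factors $p_k$. The left side is a Laurent polynomial in $w$ by hypothesis.
Replace every $p_k$ by $\tau p_k$. Both the left side and $\tilde f$ become
polynomials in $\tau$ over the domain $\cF((w))$. As $e^{\tau a(w)}$ is not
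rational in $\tau$, both vanish.

We now prove by induction on $m$ that $\sJ$ kills
$$v=\Phi_{n_1}\cdots\Phi_{n_m}b_\rho$$
for all integers $n_i$ and all isolated $\rho$. The case $m=0$ was settled
above. Assume the claim for $m$. For large $n$, the commutation relations
move $\Phi_n$ to the right in $\Phi_nv$. The result is, up to sign, a word
of length $m$ applied to $b_{(n',\rho)}$ with $n'\geq n$. So
$\sJ\Phi_nv=0$ for large $n$, and \eqref{alln} gives the claim for $m+1$.
The choice $\rho=\emptyset$ shows $\sJ=0$.
\end{proof}

\subsection{Proof of Theorem \ref{poles}}
By homogeneity, set $\kappa=1$. Let $y$ be a local coordinate at any point
of the projective $x$-line, and expand
$$\sI_f=\sum_{j\geq0}\sum_{n\in\mathbb{Z}}\hbar^jy^n\,\sI_{j,n}.$$
Each $\sI_{j,n}$ has finite order by Lemma \ref{order}. We claim
$\sI_{j,n}=0$ for $n<-j$.

Assume the claim for $j-1$. The functions $\varphi_k$ have at most simple
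poles. For $n<-j$, the equations \eqref{If} then give
$$[\sA,\sI_{j,n}]=0,\qquad \sI_{j,n}\,e^{p_1}=0,$$
and Lemma \ref{uniq} applies. The bound is thus proven for the structure
constants. All level $(0,0)$ series are polynomials in the structure
constants and $\kappa^{\pm1}$. \qed

\section{Toda operators}\label{toda}

\subsection{Summary}
In this Section, $(t_1,t_2)=(1,-\theta)$ with $\theta>0$, so
$\kappa=\theta$ and $\hbar=1-\theta$. For $0<|x|\leq1$, let
\begin{align*}
V(w)&=\exp\sum_{k>0}\frac1k\Big(\theta(1-x^k)\,p_kw^k-
(1-x^{-k})\,\xi_kw^{-k}\Big),\\
\Omega&=\prod_{i\neq j}(1-w_i/w_j)^{\theta}\,(1-xw_i/w_j)^{-\theta},
\end{align*}
with principal branches. Define $\sS_n(x)$ to be the operator with symbol
$$\int_{|w_1|=\dots=|w_n|=1}\Omega\ V(w_1)\cdots V(w_n),$$
where the Haar measure has mass 1.

For $\theta<1/n^2$, the integral converges also at $x=\zeta$, by H\"older's
inequality. Since $|1-\rho\zeta w|\geq\frac12|1-\zeta w|$ for
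$0\leq\rho\leq1$, dominated convergence gives
\begin{equation}\label{radial}
\lim_{\rho\to1^-}\sS_n(\rho\zeta)=\sS_n(\zeta).
\end{equation}
At $x=\zeta$, the modes divisible by $r$ drop out of $V$. So $\sS_n(\zeta)$
preserves $\cF^{\reg}$. The operator $\sS_1(\zeta)$ has the form of the
$\widehat{\mathfrak{sl}}_r$ Toda Hamiltonian \cite{ff} for fields which are
permuted cyclically around the circle.

\begin{Proposition}\label{comm}
For $0<|x|<1$, the operators $\sS_n(x)$ commute with $\sL$.
\end{Proposition}

\begin{Proposition}\label{cyc}
Fix $d$. There is an integer $n_0$ with the following property for all
sufficiently small $\theta$. Some linear combination of
$\sS_0(\zeta),\dots,\sS_{n_0}(\zeta)$ has distinct eigenvalues on
$\cF^{\reg}_d$ and has $|1^d\rangle$ as a cyclic vector.
\end{Proposition}

The second term of $\varphi_k$ in \eqref{L} contributes a multiple of $\sN$
to $\sL$. It affects neither Proposition, and we omit it in the rest of the
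Section.

\subsection{Proof of Proposition \ref{comm}}
Let $s_a$ run over the $2n$ points $w_i$ and $xw_i$, with charges
$\epsilon_a=1$ and $\epsilon_a=-1$ respectively. Set
$$\pi_k=\sum_a\epsilon_as_a^k,\qquad
c_{ab}=\frac{s_a+s_b}{s_a-s_b},\qquad
B_a=\sum_{b\neq a}\epsilon_b\,c_{ab},$$
and $u(w)=\sum_{k>0}(\theta p_kw^k+\xi_kw^{-k})$. A prime denotes $w\,d/dw$.

Let $\mathbf{V}=\prod V(w_i)$, and let $\sL(p,\xi)$ be the symbol of $\sL$.
The commutator of $\sL$ with $:\!\mathbf{V}\!:$ has symbol
$\Delta\mathbf{V}$, where
$$\Delta=\sL(p_k,\ \xi_k+\theta\pi_k)-\sL(p_k-\pi_{-k},\ \xi_k).$$
The part of $\Delta$ quadratic in $p,\xi$ is
$\frac12\sum\epsilon_au(s_a)^2$. For the linear part, we use
$$\sum_{\substack{k+l=m\\k,l>0}}\pi_{\pm k}\pi_{\pm l}
=\sum_a(m\pm\epsilon_aB_a)\,s_a^{\pm m},\qquad
\frac{1+x^m}{1-x^m}\,\pi_{\pm m}=\pm\sum_as_a^{\pm m}.$$
The first identity follows by expanding $c_{ab}(s_a^m-s_b^m)$ and using
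$\sum\epsilon_a=0$. Since $\theta+\hbar=1$, we find
$$\Delta=\frac12\sum_a\Big(\epsilon_au(s_a)^2+
\theta\,\epsilon_aB_a\,u(s_a)+u'(s_a)\Big).$$

We have $\sum_a\epsilon_aB_a^2=0$. The terms $\epsilon_ac_{ab}^2$ cancel
because $c_{ab}$ is unchanged when both points are multiplied by $x$. By the
identity
$$c_{ab}c_{ac}+c_{ba}c_{bc}+c_{ca}c_{cb}=1,$$
the other terms sum to $2\sum_{a<b<c}\epsilon_a\epsilon_b\epsilon_c$. The
latter sum is the coefficient of $t^3$ in $(1-t^2)^n$, hence 0.

Let $U_i^+$ and $U_i^-$ be the values of $u(s_a)+\frac\theta2B_a$ at the
points $w_i$ and $xw_i$. Completing the square,
$$\Delta=\frac12\sum_i\big((U_i^+)^2-(U_i^-)^2\big)+\frac12\sum_au'(s_a).$$
Let $D_i=w_i\,\partial/\partial w_i$. Direct differentiation gives
$$D_i\log(\Omega\mathbf{V})=U_i^+-U_i^- .$$
The sum of the two values of $B_a$ at $w_i$ and $xw_i$ is a constant plus
$$\sum_{j\neq i}\Big(\frac{xw_i+w_j}{xw_i-w_j}+
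\frac{xw_j+w_i}{xw_j-w_i}\Big).$$
Each summand is symmetric in $i,j$ and homogeneous of degree 0. So
$\sum_iD_i(U_i^++U_i^-)=\sum_au'(s_a)$, and
$$\Delta\,\Omega\mathbf{V}=
\frac12\sum_iD_i\Big((U_i^++U_i^-)\,\Omega\mathbf{V}\Big).$$
For $|x|<1$, the function $U_i^++U_i^-$ is smooth on the torus, and $\Omega$
is absolutely continuous in each variable. The right side therefore
integrates to 0. \qed

\subsection{Eigenvectors at $t_2=0$}\label{lax}
Identify a linear functional $\chi$ on $\cF_d$ with the polynomial
$\chi(\sv(\xi))$ in $\xi_1,\xi_2,\dots$. Its value on the unit is the value
of the polynomial at $(1,0,0,\dots)$. At $\theta=0$, the transpose of $\sL$
is the derivation
$$\dot\xi_n=\frac n2\sum_{k+l=n}\xi_k\xi_l+
\frac{n^2}2\,\frac{1+x^n}{1-x^n}\,\xi_n .$$
Let $\xi(w)=\sum\xi_nw^n$, and let $\psi=1+\sum_{n>0}\psi_nw^n$ solve
\begin{equation}\label{ba}
\psi'(w)+\xi(w)\psi(w)=\eta\,\big(\psi(w)-\psi(xw)\big)
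\end{equation}
for a parameter $\eta$. Equivalently,
$\big(\eta(1-x^n)-n\big)\psi_n=\sum_{j>0}\xi_j\psi_{n-j}$. Define
$$\chi_k=\Big(\psi_k\prod_{n=1}^k\big(\eta(1-x^n)-n\big)\Big)
\Big|_{\eta=\eta_k},\qquad \eta_k=\frac k{1-x^k},$$
and $\chi_\mu=\prod\chi_{\mu_i}$. By the recursion, $\chi_k$ is a polynomial
in $\xi$, $x$, and $\eta_k$ with value 1 at $(1,0,0,\dots)$. The coefficient
of $\xi_k$ is nonzero for generic $x$. If $\mu$ is regular, $\chi_\mu$ has
no pole at $\zeta$.

\begin{Lemma}\label{eig}
At $\theta=0$, the functional $\chi_\mu$ is a left eigenvector of $\sL$ with
eigenvalue
$$\sum_i\frac{\mu_i^2}2\,\frac{1+x^{\mu_i}}{1-x^{\mu_i}}.$$
At $\xi_n=-1/(1-x^n)$, we have $\chi_k=(-\eta_k)^k\,x^{k(k-1)/2}$.
\end{Lemma}

\begin{proof}
Let $\partial=w\,d/dw$, and let $\tau$ be the substitution $w\mapsto xw$. Set
$$\mathcal{L}=\partial+\xi-\eta+\eta\tau,\qquad
\mathcal{B}=-\tfrac12\partial^2+\eta\partial+W,\qquad
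W=-\sum_{n>0}\frac{n\,\xi_nw^n}{1-x^n}.$$
Using $W(xw)-W(w)=\xi'$, we compute
$$\tau\mathcal{B}\tau^{-1}\mathcal{L}-\mathcal{L}\mathcal{B}
=\xi\xi'-\tfrac12\xi''-W'=\dot\xi .$$
Hence $\mathcal{L}(\dot\psi-\mathcal{B}\psi)=0$. Since
$\dot\psi-\mathcal{B}\psi$ has no constant term, it vanishes. Take the
coefficient of $w^k$, multiply by the product in the definition of $\chi_k$,
and set $\eta=\eta_k$. The terms $\psi_n$ with $n<k$ drop out, leaving
$$\dot\chi_k=\big(k\eta_k-\tfrac12k^2\big)\chi_k .$$
The first claim follows.

For the second, write $\psi=\gamma\phi$ with
$\gamma=\exp\sum_n\frac{w^n}{n(1-x^n)}$. Then $\gamma'=-\xi\gamma$ and
$\gamma(xw)=(1-w)\gamma(w)$, so \eqref{ba} becomes
$$\big(\eta(1-x^n)-n\big)\phi_n=-\eta\,x^{n-1}\phi_{n-1}.$$
Only the term $\phi_k$ of $\psi_k$ contributes to $\chi_k$.
\end{proof}

The eigenvalues in Lemma \ref{eig} are distinct rational functions of $x$.
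So $\sL$ has simple spectrum on $\cF_d$ for generic $x$, both at $\theta=0$
and for all but finitely many $\theta$.

\subsection{Cluster expansion}
Let $Z(z)$ be the eigenvalue of $\sum_n\frac{(z/\theta)^n}{n!}\sS_n$ on
$\cF_0$, and define
$$\sT(z)=Z(z)^{-1}\sum_{n\geq0}\frac{(z/\theta)^n}{n!}\,\sS_n .$$
Each coefficient in $z$ is a finite linear combination of the $\sS_n$.

\begin{Lemma}\label{mayer}
For $0<|x|\leq1$, the series $\sT(z)$ has a coefficientwise limit $\sT_0(z)$
as $\theta\to0$. The matrix entries of the limit are Laurent polynomials in
$x$, and
$$\chi_\mu\circ\sT_0(z)=
\prod_i\frac{\mu_i-z(1-x^{-\mu_i})}{\mu_i+z(1-x^{\mu_i})}\cdot\chi_\mu .$$
\end{Lemma}

\begin{proof}
Write $\Omega=\prod_{i<j}(1+f_{ij})$, where
$$f_{ij}=e^{\theta\omega(w_i/w_j)}-1,\qquad
\omega(w)=-\sum_{k\neq0}\frac{1-x^{|k|}}{|k|}\,w^k .$$
Expand the product over graphs. By the exponential formula (Mayer's
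expansion), the logarithm of the symbol of $\sT(z)$ is
$$\sum_{n\geq1}\frac{(z/\theta)^n}{n!}\sum_\Gamma
\int\prod_{ij\in\Gamma}f_{ij}\cdot\big(V(w_1)\cdots V(w_n)-1\big),$$
where $\Gamma$ runs over connected graphs on $n$ labelled vertices.

The singularities of $\omega$ are logarithmic, so
$f_{ij}/\theta\to\omega(w_i/w_j)$ in $L^s$ for every finite $s$. Monomials
of $\prod V(w_i)-1$ with no factor $p_k$ have negative degree in $w$ and
integrate to 0. Every factor $p_k$ carries a factor $\theta$. Since $\Gamma$
has at least $n-1$ edges, the limit exists. Only trees and monomials linear
in $p$ survive. A tree integral is a product of Fourier coefficients of
$\omega$, hence a polynomial in $x$.

The symbol of $\sT_0(z)$ thus has the form $\exp\sum_kp_kG_k(\xi)/k$. The
transpose of $\sT_0(z)$ is the substitution $\xi_k\mapsto\xi_k+G_k(\xi)$,
which is multiplicative.

Consider the coefficient of $p_k\xi_k$. Since $\omega$ has mean 0, a tree
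contributes only if it is a path from the vertex carrying $p_k$ to the
vertex carrying $\xi_k$. There are $n!$ such directed paths, and each edge
contributes $-(1-x^k)/k$. The coefficient of $\xi_k$ in $\xi_k+G_k$ is
therefore
$$1-\frac{z(1-x^k)(1-x^{-k})}{k+z(1-x^k)}
=\frac{k-z(1-x^{-k})}{k+z(1-x^k)} .$$
For generic $x$ in the disk, $\chi_k$ is a left eigenvector of $\sT_0(z)$,
by Proposition \ref{comm} and Lemma \ref{eig}. The coefficient of $\xi_k$
determines the eigenvalue. The resulting identity is rational in $x$, so it
holds wherever $\chi_\mu$ is defined.
\end{proof}

\subsection{Proof of Proposition \ref{cyc}}
Set $x=\zeta$, and let $\mu$ be regular. The factor of Lemma \ref{mayer}
indexed by a part $k$ has a zero with real part $k/2$ and a pole with real
part $-k/2$. No cancellation can occur, so the eigenvalue determines $\mu$.

Choose a finite linear combination of the coefficients of $\sT_0(z)$ which
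separates the regular partitions of $d$. The restrictions of the $\chi_\mu$
to $\cF^{\reg}_d$ take the value 1 on the unit and have distinct
eigenvalues. They are therefore a basis of left eigenvectors, and the unit
is cyclic. Both properties are open. They persist for the same combination
of the coefficients of $\sT(z)$ when $\theta$ is small. \qed

\section{The regular summand}

\subsection{The projector}\label{proj}
We return to general weights. Let
$$x=\zeta e^{y},\qquad \sigma=y/\hbar,\qquad R=\C[\hbar,\kappa][[\sigma]].$$
If $r$ divides $k$, then $\varphi_k=-1/y+O(1)$. The other $\varphi_k$ are
regular at $y=0$. Hence $\sigma\sL$ is defined over $R$, and
$$\sigma\sL=-\sE+O(\sigma),\qquad \sE=\sum_{r|k}\alpha_{-k}\alpha_k .$$
The operator $\sE$ is diagonal with kernel $\cF^{\reg}$. Let $\Pi_0$ be the
projection to the kernel along the image.

By Hensel's Lemma, $\Pi_0$ lifts in each degree to a unique idempotent $\Pi$
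over $R$ which commutes with $\sL$. It is a polynomial in $\sL$, and it is
multiplication by $e$. For numerical weights with $\hbar\neq0$, the series
$\Pi$ converges to the spectral projector. The module
$$\mathcal{V}=\Pi\,(\cF_d\otimes R)$$
is free, and
$\mathcal{V}/\sigma\mathcal{V}=\cF^{\reg}_d\otimes\C[\hbar,\kappa]$.

By Lemma \ref{order} and the proof of Theorem \ref{poles}, each $\sI_f$ is
defined over $R[\sigma^{-1}]$, with a pole of order bounded independently
of $d$.

\begin{Proposition}\label{nopole}
The operators $\Pi\,\sI_f$ have no pole at $\sigma=0$.
\end{Proposition}

\begin{proof}
We may take $f$ to be a monomial. Work on $\cF_d$, and suppose
$$\Pi\,\sI_f=\sigma^{-m}\big(\sJ+O(\sigma)\big),\qquad m\geq1 .$$
Then $\sJ=\Pi_0\sJ\Pi_0$. By \eqref{If}, the vector
$\Pi\,\sI_f|1^d\rangle$ has no pole, so $\sJ|1^d\rangle=0$.

Specialize to $(1,-\theta)$ with $\theta$ small. For generic $x$, the
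operator $\sL$ has simple spectrum, so $\sS_n(x)$ is a polynomial in $\sL$
by Proposition \ref{comm}. Hence $\sS_n(x)$ commutes with $\Pi\,\sI_f$. By
\eqref{radial}, $\sS_n(\zeta)$ commutes with $\sJ$ for $n\leq n_0$.
Proposition \ref{cyc} now forces $\sJ=0$ at these weights. The entries of
$\sJ$ are homogeneous polynomials in $t_1,t_2$, so $\sJ=0$.
\end{proof}

\subsection{Caps}
Extend scalars from $R$ to $\C(t_1,t_2)[[\sigma]]$. By Proposition
\ref{nopole}, $\mathcal{V}$ is an algebra with unit $e$.

\begin{Lemma}\label{caps}
The elements $e\star\sC_1$ and $e\star\sC_2$ are units of $\mathcal{V}$.
\end{Lemma}

\begin{proof}
Let $\mu$ have $m$ parts divisible by $r$. The coefficient of $p_\mu$ in
$\sC_i$ has a pole of order $m$. Expand
$$\Pi=\frac1{2\pi i}\oint_{|X|=1/2}\frac{dX}{X-\sigma\sL}$$
in $\sigma$. A term contributes only if one of its states lies in
$\ker\sE$. The only nondiagonal part of $\sigma\sL$ is $\sigma\sA$, which
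changes the number of parts divisible by $r$ by at most 1. So
$\Pi p_\mu=O(\sigma^m)$, and $e\star\sC_i\in\mathcal{V}$. The only
denominators in the weights are powers of $\hbar$.

Specialize to $(t_1,t_2)=(1,0)$. The $\chi_\mu$ are the left eigenvectors of
$\sL$ with value 1 on the unit, so they are the characters of $\star$. For
regular $\mu$, the eigenvalue is bounded at $\zeta$, so
$\chi_\mu\circ\Pi=\chi_\mu$. By the proof of Proposition \ref{cyc}, their
values at $\zeta$ are all the characters of $\mathcal{V}/\sigma\mathcal{V}$.
Lemma \ref{eig} gives
$$\chi_\mu(e\star\sC_1)=\prod_i\eta_{\mu_i}^{\mu_i}\,
x^{\mu_i(\mu_i-1)/2},$$
which is nonzero at $\zeta$. Thus $e\star\sC_1$ is invertible modulo
$\sigma$ at $(1,0)$, hence for generic weights. The claim for $\sC_2$
follows by exchanging $t_1$ and $t_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The summand cut out by $e$ is orthogonal to its complement. The insertion of
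$e$ in \eqref{tqft} therefore gives the partition functions of the summand.

The pairing on $\mathcal{V}$ reduces modulo $\sigma$ to the nondegenerate
pairing on $\cF^{\reg}_d$. So $\mathcal{V}$ is a Frobenius algebra over
$\C(t_1,t_2)[[\sigma]]$ and contains its handle element. It contains the
caps and their inverses by Lemma \ref{caps}. All its partition functions are
thus regular at $\sigma=0$, and their values are the partition functions of
$\mathcal{V}/\sigma\mathcal{V}$.

The element $e\star\mu$ reduces to $\Pi_0|\mu\rangle$, which vanishes unless
$\mu$ is regular. The structure constants are polynomial because Proposition
\ref{nopole} holds over $R$.

Finally, take weights $(1,-\theta)$ with $\theta$ small. The limit argument
of Proposition \ref{nopole} shows that all multiplication operators of
$\mathcal{V}/\sigma\mathcal{V}$ commute with the operator of Proposition
\ref{cyc}. They are simultaneously diagonalizable. The algebra is semisimple
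at these weights, hence generically. \qed

\section{The point $q=1$}

\subsection{Limit operators}
Let $\zeta=-1$, so $\cF^{\reg}=\C[p_1,p_3,\dots]$. For $f\in\cF^{\reg}$, let
$\overline{\sI}_f$ be the operator induced by $\sI_f$ on
$\mathcal{V}/\sigma\mathcal{V}$. It is multiplication by $fe^{p_1}$ in the
algebra of Theorem \ref{main}.

\begin{Lemma}\label{limord}
The operator $\overline{\sI}_f$ has finite order.
\end{Lemma}

\begin{proof}
Normally ordered monomials are eigenvectors of $\mathrm{ad}\,\sE$. So every
operator of finite order is $[\sE,\mathsf{X}]$, with $\mathsf{X}$ of finite
order, plus an operator commuting with $\sE$. Conjugating successively by
$\exp(\sigma^j\mathsf{X}_j)$, we obtain
$\mathsf{U}=1+O(\sigma)$ for which $\mathsf{U}^{-1}\sL\mathsf{U}$ commutes
with $\sE$. Each coefficient of $\mathsf{U}$ has finite order. By the
uniqueness of $\Pi$,
$$\Pi=\mathsf{U}\,\Pi_0\,\mathsf{U}^{-1}.$$
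Hence $\overline{\sI}_f$ is the $\sigma^0$ coefficient of
$\mathsf{U}^{-1}\sI_f\mathsf{U}$, restricted to $\cF^{\reg}$. The pole of
$\sI_f$ has bounded order, so the coefficient has finite order. Restriction
deletes the terms which contain an even mode.
\end{proof}

\subsection{The KdV Hamiltonian}
The operator $\sL$ induces 0 on $\mathcal{V}/\sigma\mathcal{V}$, and we must
pass to the next order. Below, $k$ and $l$ run over positive odd integers,
and
$$u=\sum_k\big(\kappa\,p_kw^k+\xi_kw^{-k}\big).$$

\begin{Proposition}\label{kdv}
The operator $\sigma^{-1}\sL$ preserves $\mathcal{V}$. Modulo $\sigma$, it
induces
$$\sK=\frac1{8\kappa}:\![u^4]_0\!:
+\frac{\kappa-\hbar^2}4\sum_kk^2\alpha_{-k}\alpha_k
-\frac\kappa2\,\sN^2+\frac{\kappa+\hbar^2}4\,\sN .$$
In particular, $\sK$ commutes with every $\overline{\sI}_f$.
\end{Proposition}

\begin{proof}
For even $n$, we have $\varphi_n=-1/y+O(y)$. For odd $k$, we have
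$\varphi_k=-\frac14(k^2-1)y+O(y^3)$. So
$$\sL=-\sigma^{-1}\sE+\sA+\sigma\mathsf{D}+O(\sigma^2),$$
where $\mathsf{D}$ is diagonal and equals
$-\frac{\hbar^2}4\sum_k(k^2-1)\alpha_{-k}\alpha_k$ on $\cF^{\reg}$. By
parity, $\Pi_0\sA\Pi_0=0$.

Let $v\in\cF^{\reg}$, and write $\Pi v=v+\sigma v_1+\cdots$. The vector
$\sL\Pi v$ lies in $\mathcal{V}$, so its constant term $\sA v-\sE v_1$ lies
in $\ker\sE$. The constant term also lies in the image of $\sE$, so it
vanishes. Applying $\Pi_0$ to the next term gives
$$\sK=\Pi_0\big(\sA\sE^{-1}\sA+\mathsf{D}\big)\Pi_0 .$$

For even $n>0$, the terms of $\sA$ whose only even mode is $\alpha_{\mp n}$
are
$$\frac12\,\alpha_{-n}:\![u^2]_{-n}\!:\qquad\text{and}\qquad
\frac1{2\kappa}:\![u^2]_{n}\!:\alpha_n .$$
The factor $n$ from $\alpha_n\alpha_{-n}$ cancels against $\sE^{-1}$. Hence
$$\Pi_0\sA\sE^{-1}\sA\Pi_0=
\frac1{4\kappa}\sum_{n>0}:\![u^2]_n\!:\ :\![u^2]_{-n}\!:\,.$$
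After normal ordering, the quartic part is
$$\frac1{8\kappa}:\!\big([u^4]_0-[u^2]_0^2\big)\!:\ =\
\frac1{8\kappa}:\![u^4]_0\!:
-\frac\kappa2\Big(\sN^2-\sum_kk\,\alpha_{-k}\alpha_k\Big).$$
Only single contractions occur. They contribute
$$\kappa\sum_k\sum_{l<k}l\,\alpha_{-k}\alpha_k=
\frac\kappa4\sum_k(k-1)^2\alpha_{-k}\alpha_k .$$
Adding these terms to $\mathsf{D}$ yields the formula.
\end{proof}

Apart from the terms in $\sN$, the operator $\sK$ is the free field form of
the quantum KdV Hamiltonian \cite{blz,ff}, written for a boson with only odd
modes.

\subsection{Proof of Theorem \ref{spin}}
Let $(t_1,t_2)=(2,-1)$, so $\kappa=2$ and $\hbar=1$. Comparison of
Proposition \ref{kdv} with \eqref{P3} gives
$$\sK=\tfrac12\sP_3-\sN^2+\tfrac12\sN .$$
Hence every $\overline{\sI}_f$ commutes with $\sP_3$.

For odd $j$, write $\sP_je^{p_1}=f_je^{p_1}$. The operator
$\sP_j-\overline{\sI}_{f_j}$ has finite order, commutes with $\sP_3$, and
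kills $e^{p_1}$. By Lemma \ref{uniq},
$$\sP_j=\overline{\sI}_{f_j}.$$
The $\sP_j$ separate strict partitions. Therefore the primitive idempotents
of the algebra are multiples of the $Q_\lambda$.

For $\kappa=2$, our pairing is $(-1)^d$ times the standard pairing of
\cite[III.8]{mac}, so
$\langle Q_\lambda|Q_\lambda\rangle=(-1)^d2^{\ell(\lambda)}$. Define the
spin characters by
$$p_\mu=\sum_\lambda X^\lambda_\mu\,2^{-\ell(\lambda)}Q_\lambda,
\qquad g^\lambda=X^\lambda_{1^d}.$$
The idempotents sum to $p_1^d/d!$. They are
$$e_\lambda=\frac{g^\lambda}{d!}\,2^{-\ell(\lambda)}Q_\lambda,\qquad
\langle e_\lambda|e_\lambda\rangle=
(-1)^d\,2^{-\ell(\lambda)}\Big(\frac{g^\lambda}{d!}\Big)^2 .$$
The class $|\mu\rangle$ acts on $e_\lambda$ by
$$\mathsf{f}_\mu(\lambda)=\frac{d!\,X^\lambda_\mu}{\zz(\mu)\,g^\lambda}.$$
By definition, $\mathsf{o}=\Phi_0|1^d\rangle$. The relations of Section
\ref{sf} give $\Phi_0Q_\lambda=(-1)^{\ell(\lambda)}Q_\lambda$, so
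$\mathsf{o}$ acts on $e_\lambda$ by $(-1)^{\ell(\lambda)}$.

The two left sides of Theorem \ref{spin} are therefore
$(-1)^{d(g-1)}\Sigma^\pm$, where
$$\Sigma^\pm=\sum_{\substack{\lambda\vdash d\\ \text{strict}}}
(\pm1)^{\ell(\lambda)}
\left(2^{-\ell(\lambda)}\Big(\frac{g^\lambda}{d!}\Big)^2\right)^{1-g}
\prod_{i=1}^n\mathsf{f}_{\mu^i}(\lambda).$$
Gunningham's character formula \cite{gun}, which extends the genus 1 result
of \cite{eop}, reads
$$H^\pm(g)_{\mu^1,\dots,\mu^n}=2^{1-h}\,\Sigma^\pm$$
when the characters of the Sergeev group are expressed through the
$X^\lambda_\mu$; see also \cite{gkl}. Both equalities follow. \qed

\end{document}
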